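\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta_L}
\newcommand{\zz}{\mathfrak z}
\newcommand{\gF}{\mathfrak F}
\newcommand{\sC}{\mathsf C}
\newcommand{\sR}{\mathsf R}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[The optimal rate in the large-period limit]{The optimal rate in the large-period limit for equations of discrete turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the effective equation of discrete turbulence for the damped/driven cubic NLS equation on a torus of period $L$ and dimension $d\ge3$. The scaling is critical, with a small fixed amplitude $\eps$. We find the rate at which the energy spectrum of the exact solution converges as $L\to\infty$. It is $L^{-1}$ for $d=3$, $L^{-2}\ln L$ for $d=4$ and $L^{-2}$ for $d\ge5$. The estimate holds up to time $\exp(L^\kappa)$ and is optimal for a generic forcing. For $d=3$ we also identify the first finite-size correction. As a consequence, the wave kinetic equation of Dymov, Kuksin, Maiocchi and Vl\u adu\c t describes the spectrum with accuracy $\eps^4+\eps^2L^{2-d}$ for all $L\ge2$, and neither term can be improved.
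\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}
This paper is about finite-size effects in the stochastic model of wave turbulence due to Zakharov and L'vov \cite{ZL}. In the slow time $\tau$ the model reads
\begin{equation}\label{nls}
\dot u+i\nu^{-1}\Delta u-i\rho\Big(|u|^2-2L^{-d}\!\int|u|^2dx\Big)u=-\mathfrak Au+\dot\eta,\qquad u(0)=0,
\end{equation}
where $x\in\R^d/L\Z^d$ and $L\ge2$. We adopt the assumptions of Dymov, Kuksin, Maiocchi and Vl\u adu\c t \cite{DKMV}. Functions are expanded in the basis $L^{-d/2}e^{2\pi is\cdot x}$, $s\in\Z^d_L=L^{-1}\Z^d$, in which $-\Delta$ and $\mathfrak A$ have eigenvalues $|s|^2$ and $\ga_s$. The function $\ga_s\ge1$ is smooth and radial, its derivatives grow at most polynomially, and $\ga_s\asymp\br s^{2r_*}$ for some $r_*>0$. Here $\br s=1+|s|$. The Fourier coefficients of $\eta$ are $b(s)\beta_s(\tau)$, where $b$ is a real Schwartz function and the $\beta_s$ are independent complex Wiener processes with $\EE|\beta_s(\tau)|^2=2\tau$.

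We let first $\nu\to0$ and then $L\to\infty$. Throughout the paper
\[
d\ge3,\qquad\rho=\eps L .
\]
With $\eps$ fixed, this is the critical scaling found in \cite{DKMV}. Constants $C,c>0$ may depend on $d,\ga,b$, but not on $\eps,L,\tau$. The same holds for $C^\#(s)$, which denotes functions decaying faster than every power of $\br s$.

\subsection{The limit of discrete turbulence}
When $r_*$ is large and $\nu\to0$, the energy spectrum of \eqref{nls} converges to that of the \emph{effective equation} (see \cite{KM,HKM})
\begin{equation}\label{eff}
\begin{gathered}
\dot a_s+\ga_sa_s=i\eps Y_s(a,a,a)+b(s)\dot\beta_s,\qquad a_s(0)=0,\\
Y_s(u,v,w)=L^{1-d}\sum_{x,y\in\Z^d_L}\theta(x,y)\,u_{s+x}v_{s+y}\bar w_{s+x+y}.
\end{gathered}
\end{equation}
Here $\theta(x,y)=1$ if $x,y$ are non-zero and orthogonal, $\theta(0,0)=-1$, and $\theta=0$ otherwise. For every $r_*>0$ this equation has a unique maximal solution in the space $\mathcal H$ with norm $\|a\|^2=\sum\br s^{2d}|a_s|^2$. We set $a=0$ after the blow-up time, should it be finite. Our object is the energy spectrum
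\[
N_{s,L}(\tau)=\EE|a_s(\tau)|^2 .
\]

\emph{Quasisolutions and the wave kinetic equation.} Write formally $a=\sum\eps^ma^{(m)}$. The partial sum $A^M=\sum_{m\le M}\eps^ma^{(m)}$ is called the quasisolution of order $M$. Consider the following measures on $\R^{2d}$:
\begin{gather*}
\mu_L(\Phi)=L^{2-2d}\sum_{x,y\in\Z^d_L}|\theta(x,y)|\,\Phi(x,y),\\
\mu(\Phi)=\frac{\zeta(d-1)}{\zeta(d)}\int_{\R^d}\frac{dx}{|x|}\int_{x^\perp}\Phi(x,y)\,dy .
\end{gather*}
In integrals against them the indices $1,2,3,4$ stand for $s_1=s+x$, $s_2=s+y$, $s_3=s+x+y$, $s_4=s$. The wave kinetic equation (WKE) of \cite{DKMV} is\footnote{In \cite{DKMV} the constant in $\mu$ is the one for which $\mu_L\to\mu$. Its value is computed in Appendix~\ref{a:quad}. The closed formula for it in the arXiv version of \cite{DKMV} has an additional factor.}
\begin{equation}\label{wke}
\dot\zz_s=-2\ga_s\zz_s+2b(s)^2+4\eps^2\!\int\big(\mathcal Z^4\zz_1\zz_2\zz_3+\mathcal Z^3\zz_1\zz_2\zz_4-2\mathcal Z^1\zz_2\zz_3\zz_4\big)d\mu ,
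\end{equation}
with $\zz(0)=0$ and
\[
\mathcal Z^j=\int_0^\tau e^{-\ga_j(\tau-l)}\prod_{m\ne j}\frac{\sinh\ga_ml}{\sinh\ga_m\tau}\,dl .
\]
For $d\ge3$ the main theorem of \cite{DKMV} states that for every $r$
\begin{equation}\label{old}
\big|\EE|A^2_s(\tau)|^2-\zz_s(\tau)\big|\le C_r\br s^{-r}\eps^3\quad\text{if }\tau\ge0,\ \eps\le\eps_r,\ L\ge\eps^{-2}.
\end{equation}
Vl\u adu\c t \cite{V} related the case of higher $M$ to a conjecture on intersections of quadrics. Dymov \cite{D} proved \eqref{old} for every $M\ge2$. He also obtained the accuracy $\eps^3$ for the exact solution on bounded time intervals, assuming $r_*>d-1$ and the subcritical scaling $\eps=L^{-\alpha}$, $0<\alpha\le1/2$. Other regimes for \eqref{nls} are treated in \cite{DK,GH}, and the equation without damping and forcing in \cite{DH}.

\subsection{The main result}
For fixed $\eps$ the limit of $N_{s,L}$ in general does not solve \eqref{wke}. It is described by a system with memory.

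\emph{The limiting spectrum.} The unknowns are a response function $\sR_s(\tau,\tau')$, $\tau\ge\tau'\ge0$, and a correlation $\sC_s(\tau,\tau')$, $\tau,\tau'\ge0$. They satisfy
\begin{equation}\label{dia}
\begin{aligned}
\sR_s(\tau,\tau')&=e^{-\ga_s(\tau-\tau')}+\int_{\tau'}^\tau\!dl\int_{\tau'}^l\!dl'\,e^{-\ga_s(\tau-l)}\Sigma_s(l,l')\sR_s(l',\tau'),\\
\sC_s(\tau,\tau')&=\int_0^\tau\!dl\int_0^{\tau'}\!dl'\,\sR_s(\tau,l)\big[2b(s)^2\delta(l-l')+\Pi_s(l,l')\big]\sR_s(\tau',l'),\\
\Pi_s&=2\eps^2\!\int\sC_1\sC_2\sC_3\,d\mu,\qquad
\Sigma_s=2\eps^2\!\int(\sC_1\sC_2\sR_3-2\sR_1\sC_2\sC_3)\,d\mu .
\end{aligned}
\end{equation}
In the last line all functions have the same two time arguments. This is Kraichnan's direct interaction closure \cite{Kr} for \eqref{eff}; its relation to random resonant systems is discussed in \cite{Mel}. We consider solutions for which $\sR$ and $\br s^{d+1}\sC$ are bounded on bounded time intervals. We put
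\[
n_s(\tau)=\sC_s(\tau,\tau),\qquad
\de=\begin{cases}L^{-1},&d=3,\\ L^{-2}\ln L,&d=4,\\ L^{-2},&d\ge5.\end{cases}
\]

\noindent{\bf Theorem A (Main theorem).} {\it There are $\kappa=\kappa(d)>0$ and $\eps_0>0$ such that for $0<\eps\le\eps_0$ system \eqref{dia} has a unique solution, and the following holds.

{\rm(i)} For all $L\ge2$, $s\in\Z^d_L$ and $0\le\tau\le\exp(L^\kappa)$,
\begin{equation}\label{main}
|N_{s,L}(\tau)-n_s(\tau)|\le C^\#(s)\big(\eps^2L^{2-d}+\eps^4\de\big)+C\eps^6e^{-L^\kappa}.
\end{equation}

{\rm(ii)} The rate $\de$ is optimal. Given $\ga$, for every $b$ in an open dense subset of the Schwartz space and all sufficiently small $\eps$,
\[
\limsup_{L\to\infty}\ \de^{-1}\sup_{\tau\le1}|N_{0,L}(\tau)-n_0(\tau)|\ge\begin{cases}c\eps^2,&d=3,\\c\eps^4,&d\ge4.\end{cases}
\]}

This gives the sharp form of \eqref{old}, with no relation between $L$ and $\eps$.

\begin{corollary}\label{c:wke}
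For every $r$ there is $\eps_r>0$ such that for $\eps\le\eps_r$, $L\ge2$ and $\tau\le\exp(L^\kappa)$,
\[
|N_{s,L}(\tau)-\zz_s(\tau)|\le C_r\br s^{-r}\big(\eps^4+\eps^2L^{2-d}\big)+C\eps^6e^{-L^\kappa}.
\]
The spectrum of a quasisolution of any fixed order $M\ge2$ obeys this bound for all $\tau\ge0$, without the last term and with $C_r$ depending on $M$. Neither $\eps^4$ nor $\eps^2L^{2-d}$ can be improved:

{\rm(a)} for some $b,s,\tau$ we have $|n_s(\tau)-\zz_s(\tau)|\ge c\eps^4$ for all small $\eps$;

{\rm(b)} for some $b,\tau$ we have $\lim\limits_{L\to\infty}L^{d-2}\lim\limits_{\eps\to0}\eps^{-2}\big(N_{0,L}(\tau)-\zz_0(\tau)\big)\ne0$.
\end{corollary}

By (a), convergence to the solution of the WKE, which was expected in \cite[Section~1.3]{DKMV}, fails for fixed $\eps$. In the physical dimension we can go one order further.

\begin{theorem}\label{t:3}
Let $d=3$ and $\eps\le\eps_0$. There is a function $\mathfrak m_s(\tau)$, independent of $L$, such that
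\[
N_{s,L}(\tau)=n_s(\tau)+L^{-1}\mathfrak m_s(\tau)+o(L^{-1}),
\]
uniformly in $s\in\Z^3_L$ and $\tau\le\exp(L^\kappa)$.
\end{theorem}

Appendix~\ref{a:3} gives $\mathfrak m$ as a convergent series. Its terms involve sums over the rational directions of $\R^3$.

\emph{What next?} We do not treat the case $d=2$, for which \cite{DKMV} has an analogue of \eqref{old}. We also do not know whether \eqref{main} holds for all $\tau\ge0$. That would require control of the solution after the exponentially rare events discarded in Section~\ref{s:exact}.

\subsection{Outline of the proof: Feynman diagrams and lattice rectangles}
The Taylor coefficients of $N_{s,L}$ in $\eps$ are sums over Feynman diagrams. The so-called melonic diagrams are iterated integrals against $\mu_L$, and their limits sum to $n_s$. Their error is governed by the following result.

\smallskip
\noindent{\bf Theorem B.} {\it There is $q=q(d)$ such that for every Schwartz function $\Phi$
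\[
|\mu_L(\Phi)-\mu(\Phi)|\le CL^{2-d}\sum_{|\alpha|\le q}\int_{\R^{2d}}\br z^q|\partial^\alpha\Phi(z)|\,dz .
\]
The limit $\mu'=\lim L^{d-2}(\mu_L-\mu)$ exists as a tempered distribution, and its restriction to $\{x\ne0,\,y\ne0\}$ is not zero.}
\smallskip

The main term goes back to Heath-Brown \cite{HB}, and secondary terms of this kind were found by Getz \cite{G}. We give a direct proof because we need the uniform bound and the non-vanishing.

The remaining diagrams are controlled by the normalised number $S(G)$ of ways to label the edges of a graph $G$ so that the labels at each vertex form a rectangle. Its variant $S_D(G)$ counts labels of size at most $DL$; see Section~\ref{s:graphs} for the definitions. Let $\sk G$ be the least number of edges whose removal makes $G$ planar.

\smallskip
\noindent{\bf Theorem C.} {\it Let $G$ have $n$ vertices and let $D\ge1$.

{\rm(i)} $S(G)\le C^nL^{-8\kappa\sk G}$ for some $\kappa=\kappa(d)>0$.

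{\rm(ii)} If $n$ is even and $G$ is not melonic, then $S_D(G)\le C^nD^{2d}\de$.}
\smallskip

Part (ii) gives the rate. Part (i) compensates for the factorial number of diagrams, so we can work with quasisolutions of order $L^\kappa$. These are exponentially close to the exact solution.

The scheme of a long expansion, with the linearised operator estimated by moments, is that of Deng and Hani \cite{DH}. From them we also take the localisation in unit cubes and the idea of counting labellings by removing vertices and bridges. The special role of melons and ladders is familiar from \cite{DH} and from tensor models \cite{GS}. Bounds for graph sums through an ordering of the vertices appear in \cite{MS}.

\section{Series expansion and diagrams}

\subsection{Graphs and rectangles}\label{s:graphs}
A \emph{rectangle} is a quadruple $(k_1,k_2;k_3,k_4)$ in $\Z^d$ with $k_1+k_2=k_3+k_4$ whose \emph{sides} $x=k_1-k_4$, $y=k_2-k_4$ satisfy $\theta(x,y)\ne0$. It is \emph{degenerate} if $x=y=0$. A \emph{box} is a translate of $[0,L)^d$.

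A \emph{graph} is a connected directed multigraph, with loops allowed, in which every vertex has two incoming and two outgoing half-edges. Connectivity, cycles and planarity refer to the underlying undirected graph. A \emph{labelling} assigns $k_e\in\Z^d$ to each edge so that at each vertex the incoming labels $k_1,k_2$ and the outgoing labels $k_3,k_4$ form a rectangle. If $G$ has $n$ vertices, put
\[
S(G)=L^{(1-d)n}\sup\#\{\text{labellings with }k_{e_0}=k\text{ and }k_e\in B_e\text{ for all }e\}.
\]
The supremum is over the edge $e_0$, the point $k$ and the boxes $B_e$. Allowing only boxes inside $\{|k|\le DL\}$ defines $S_D(G)$.

Every edge cut has even size. If a cut has two edges, they have opposite directions and equal labels. Cut them and join the two loose ends on each side. This gives graphs $G',G''$ with
\begin{equation}\label{mult}
S_D(G)\le S_D(G')S_D(G'').
\end{equation}
Repeating the operation, we factor $G$ into \emph{prime} graphs, which have no such cuts. The prime graph with one vertex has two loops. Its labellings are degenerate, so $S\le L^{1-d}$. The prime graph with two vertices, the \emph{melon}, has four edges between them. A prime graph with more vertices has no loops, triple edges or cut vertices.

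We call $G$ \emph{melonic} if it has a factorisation into melons. Cutting any edge of a melonic graph gives a \emph{melonic line}. By this we mean an object built from a single edge by repeated \emph{insertions}, each of which puts into an edge two new vertices joined by a triple edge. This follows by induction on the number of factors: build first the part $G'$ containing the cut edge, and then build $G''$ on one of its edges. Conversely, closing a melonic line gives a melonic graph.

A \emph{ring} is obtained from a cycle by replacing each edge by two edges of opposite directions. In a labelling of a ring these pairs carry labels $y_j,\,y_j+x$ with a common $x$, and $y_j-y_0\perp x$.

\subsection{Feynman diagrams for expectations}\label{s:feyn}
The process $a^{(0)}$ is Gaussian. Its only non-zero correlations are
\begin{equation}\label{wick}
\EE a_s^{(0)}(l)\bar a_s^{(0)}(l')=2b(s)^2\int_0^{\min(l,l')}e^{-\ga_s(l+l'-2t)}dt .
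\end{equation}
For $m\ge1$,
\[
a_s^{(m)}(\tau)=i\sum_{m_1+m_2+m_3=m-1}\int_0^\tau e^{-\ga_s(\tau-l)}Y_s\big(a^{(m_1)},a^{(m_2)},a^{(m_3)}\big)(l)\,dl .
\]
Thus $a^{(m)}$ is a sum over ternary trees with $m$ internal nodes. By Wick's theorem, $\EE a_s^{(m)}(\tau)\bar a_s^{(m')}(\tau')$ is a sum over \emph{diagrams} $\gF$. A diagram consists of two trees and a pairing of the conjugated leaves with the non-conjugated ones.

Let $n=m+m'\ge1$. The internal nodes are the vertices of a graph $G(\gF)$. Each pair of leaves becomes a \emph{Wick edge}. The two roots are joined into the \emph{root edge}, which is a Wick edge if one of the trees is trivial. Non-conjugated lines are directed towards the root, and conjugated lines away from it. The diagram is recovered from its graph by marking the root edge and naming the four half-edges at each vertex as parent, first, second and third child. So at most $C^n$ diagrams have the same graph.

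The contribution of $\gF$ is
\begin{equation}\label{J}
J_s(\gF)=\pm i^nL^{(1-d)n}\sum F\big((s_e)\big)\prod_{\text{vertices}}\theta,\qquad s_e=k_e/L,
\end{equation}
where the sum is over labellings with root label $Ls$. The real function $F$ is the integral, over the times of the nodes, of the kernels $e^{-\ga_{s_e}(l-l')}$ of the trees and the kernels \eqref{wick} of the Wick edges. Since $\ga\ge1$, the Leibniz rule gives, uniformly in $\tau,\tau'$,
\begin{equation}\label{F}
|\partial^\alpha F|\le C_\alpha C^n\max_e\br{s_e}^{q_\alpha}\prod_{e\text{ Wick}}w_\alpha(s_e).
\end{equation}
Here the $w_\alpha$ decay rapidly, $w_0=b^2$ and $q_0=0$.

Tile $\R^d$ by unit cubes. Call a family $\mathbf Q=(Q_e)$ of tiles \emph{admissible} if the relations $s_1+s_2=s_3+s_4$ at the vertices have a solution with $s_e\in Q_e$. Let $D(\mathbf Q)$ be the supremum of $\br\cdot$ on $\bigcup Q_e$. Then
\begin{equation}\label{JS}
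|J_s(\gF)|\le C^n\sum_{\mathbf Q:\ D(\mathbf Q)\ge\br s}S_{D(\mathbf Q)}(G(\gF))\prod_{e\text{ Wick}}\sup_{Q_e}b^2 .
\end{equation}
The tiles of three children leave at most $C$ possibilities for the tile of their parent. So the tiles of the Wick edges leave at most $C^n$ possibilities for $\mathbf Q$. Moreover, $D(\mathbf Q)\le Cn\max_{e\text{ Wick}}\sup_{Q_e}\br\cdot$. Hence for a rapidly decaying $w\ge0$ and any $q$,
\begin{equation}\label{tiles}
\sum_{\mathbf Q}D(\mathbf Q)^q\prod_{e\text{ Wick}}\sup_{Q_e}w\le C_qC^n ,
\end{equation}
where $C$ depends on $w$ but not on $q$.

\section{Main estimates for the sums}

\subsection{One vertex}
For $x\in\Z^d\setminus0$ let $p(x)=x/\gcd(x)$ and $h(x)=|p(x)|^{-1}+L^{-1}$. Put $p(0)=0$.

\begin{lemma}\label{l:one}
Let $B$ be a box.

{\rm(i)} An affine hyperplane orthogonal to $x\in\Z^d\setminus0$ contains at most $CL^{d-1}h(x)$ integer points of $B$. A sphere contains at most $CL^{d-4/3}$ of them.

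{\rm(ii)} $\sum_{x\in B\setminus0}h(x)\le CL^{d-1}$ and $\sum_{x\in B\setminus0}h(x)^3\le CL^{d-1}\de$.

{\rm(iii)} If $k_1,k_2\in\Z^d$ and $|k_1-k_2|\le CDL$, then the sphere with diameter $[k_1,k_2]$ contains at most $CD^dL^{d-1}\de^{1/2}$ integer points. For $d=3$ it contains at most $C(DL)^{4/3}$.
\end{lemma}

\begin{proof}
(i) Differences of the points in the hyperplane have length $O(L)$ and lie in the lattice $\Z^d\cap x^\perp$, whose covolume is $|p(x)|$. If they span $x^\perp$, this lattice has a fundamental domain of diameter $O(L)$, and there are $O(L^{d-1}/|p(x)|)$ points. Otherwise there are $O(L^{d-2})$ points. For a sphere, fix $d-2$ coordinates. By Jarn\'ik's theorem \cite{J}, a strictly convex curve has $O(L^{2/3})$ integer points in a square of side $L$.

(ii) A box contains $O(L/|p|)$ multiples of a vector $p$ with $|p|\le L$. Therefore
\begin{equation}\label{hsum}
\sum_{x\in B\setminus0}h(x)^j\le CL\sum_{0<|p|\le L}|p|^{-1-j}+CL^{d-j}.
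\end{equation}
It remains to note that
\begin{equation}\label{delta}
\de\asymp L^{2-d}\sum_{0<|p|\le L}|p|^{-4}.
\end{equation}

(iii) The points satisfy $|2k-k_1-k_2|^2=E$ with $E=|k_1-k_2|^2$. The number of representations of $E\ge1$ as a sum of $d$ squares is $O(E^{2/3})$ for $d=3$, $O(E\ln\ln(E+16))$ for $d=4$ and $O(E^{d/2-1})$ for $d\ge5$; see \cite{Gr}.
\end{proof}

Consider rectangles with corners in four given boxes. If two corners are known, a third one lies on a sphere or on a hyperplane, or the rectangle is degenerate. Together with (ii), this shows that the number of rectangles with $j$ prescribed corners is at most
\begin{equation}\label{count}
CL^{(d-1)(3-j)},\qquad j=1,2,3 .
\end{equation}

The \emph{height} of a rectangle is $\min(|p(x)|,|p(y)|)$. Put $P=L^{1/(2d)}$. We call a rectangle \emph{generic} if its height exceeds $P$, and \emph{special} otherwise. By (i), at most $CL^{d-1}/P$ generic rectangles have two prescribed corners.

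\subsection{Proof of Theorem C(i)}\label{s:split}
We need labellings \emph{with shifts}. In these the labels are placed on half-edges, and the two labels of each edge differ by a prescribed vector. The next lemma is proved in Appendix~\ref{a:gen}.

\begin{lemma}\label{l:gen}
Let $H$ be a graph with $m$ vertices. Fix the shifts, a box for each half-edge, and the labels of one edge. Then the number of labellings in which all rectangles are generic is at most $C^mL^{(d-1)m}P^{-g}$, where $g=g(H)\ge\sk H/84$.
\end{lemma}

Given a labelling of $G$, choose at each special vertex $w$ a side $x_w$ for which $|p(x_w)|$ equals the height. We fix the set of special vertices and which side is chosen at each of them, at the cost of a factor $3^n$. Let there be $m$ special vertices.

If, say, $x_w=k_1-k_4$, then $k_4=k_1-x_w$ and $k_3=k_2+x_w$. We \emph{split} $w$ by joining half-edge $1$ to $4$ and half-edge $2$ to $3$. This gives two strands with shifts $\mp x_w$, each carrying a marked point. After all splittings $G$ falls into components $H_1,\dots,H_t$, some of which may be circles without vertices. Let $\Gamma$ be the connected multigraph whose vertices are the $H_i$ and whose edges are the special vertices. Fix a spanning tree of $\Gamma$. It omits $\chi=m-t+1$ edges.

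Adding the relations $k_1+k_2=k_3+k_4$ over $H_i$ shows that the shifts in $H_i$ sum to zero. So $(x_w)$ is a circulation on $\Gamma$, and it is determined by its values on the omitted edges. The number of possibilities for each of these values is at most
\begin{equation}\label{xw}
1+C\sum_{0<|p|\le P}L/|p|\le CLP^{d-1}\le CL^{3/2}.
\end{equation}

Now fix $(x_w)$ and label the components in the order of the spanning tree, starting from the one that contains $e_0$. When we enter a new component through $w$, the labels of one strand at $w$ are known. Those of the other strand have at most $CL^{d-1}$ possibilities by \eqref{count}. Then Lemma~\ref{l:gen} applies to the new component. The total number of labellings is at most
\begin{equation}\label{split}
C^nL^{(d-1)(n-m+t-1)}(LP^{d-1})^\chi P^{-\sum g(H_i)}
\le C^nL^{(d-1)n}L^{-\chi/2}P^{-\sum g(H_i)}.
\end{equation}

Gluing planar graphs at single points along a tree preserves planarity. For each omitted $w$ we may delete the two edges of one strand. Hence $\sk G\le\sum\sk H_i+2\chi$, and (i) follows with $8\kappa=1/(168d)$. \qed

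\subsection{Proof of Theorem C(ii)}\label{s:sharp}
Since $n$ is even and $G$ is not melonic, a factorisation of $G$ contains either two factors of odd order or a factor of even order at least $4$. By \eqref{mult} and part (i), it suffices to prove the next proposition. Its first bound is clear for the graph with one vertex.

\begin{proposition}\label{p:prime}
If $G$ is prime with $n\ge3$ vertices, then $S_D(G)\le C^nD^d\de^{1/2}$. If $n$ is even, then $S_D(G)\le C^nD^{2d}\de$.
\end{proposition}

\begin{proof}
\emph{Step 1: two cycles.} Let $V$ be the vertex set. Call $U\subsetneq V$ \emph{suitable} if $U$ and $V\setminus U$ are connected and $U$ contains a cycle. We claim that a minimal suitable set is an induced cycle. A double edge counts as a cycle of length two.

Let $Z$ be a shortest cycle in $U$. It is induced. Suppose that $U\ne Z$. No component of $U\setminus Z$ is adjacent to $V\setminus U$, since otherwise we could remove it from $U$. So each component sends at least four edges to $Z$, and some $v\in Z$ is adjacent to $V\setminus U$. This $v$ has at most one edge to $U\setminus Z$. Thus each component sends at least three edges to the path $Z\setminus v$. It follows that $U\setminus v$ is suitable, a contradiction.

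For any vertex $v$ the set $V\setminus v$ is connected and spans $2n-4\ge n-1$ edges, so it is suitable. For the first bound we take $U_2=\{v\}$ and a minimal suitable set $U_1\subset V\setminus v$.

If $n$ is even, the length $\ell$ of a shortest cycle satisfies $2\ell\le n$. This is clear for $\ell=2$. If $\ell=3$, the graph is simple, so $n\ge6$. If $\ell=4$, adjacent vertices have disjoint neighbourhoods, so $n\ge8$. If $\ell\ge5$, the $2\ell$ edges leaving the cycle have distinct ends. The complement of the cycle therefore spans $2n-3\ell\ge n-\ell$ edges, and it contains a second cycle. Extend the two cycles to a partition of $V$ into two connected sets. Both are suitable, and we take minimal suitable subsets $U_1,U_2$ of them.

In either case, contracting $U_1$ and $U_2$ to points gives a graph without cut vertices. By the $st$-numbering theorem \cite{LEC}, its vertices can be ordered from $U_1$ to $U_2$ so that every other vertex has both an earlier and a later neighbour.

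\emph{Step 2: reduction to the cycles.} Fix boxes for the edges. For $U\subset V$ define a function $\psi_U$ of the labels of the edges between $U$ and $V\setminus U$. Its value is $L^{(1-d)|U|}$ times the number of ways to label the edges inside $U$ so that there is a rectangle at each vertex of $U$. All labels are confined to their boxes.

Translating a labelling by the integer vectors of $[0,L)^d$ gives at least $L^d$ labellings. They lie in cubes of side $2L$, each of which is a union of $2^d$ boxes. So $S_D(G)\le C^nL^{-d}\sup\psi_V$, where the supremum is over boxes in $\{|k|\le CDL\}$.

Let $v\notin U$ have $j\in\{1,2,3\}$ edges to $U$. Then $\psi_{U\cup v}$ is obtained by applying a matrix to $j$ of the variables of $\psi_U$. By \eqref{count}, its column and row sums are at most $CL^{(d-1)(2-j)}$ and $CL^{(d-1)(j-2)}$. Schur's test gives $\|\psi_{U\cup v}\|_2\le C\|\psi_U\|_2$. Adding the vertices in the order of Step~1, we get
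\begin{equation}\label{cs}
\psi_V=\br{\psi_{V\setminus U_2},\psi_{U_2}}\le C^n\|\psi_{U_1}\|_2\|\psi_{U_2}\|_2 .
\end{equation}
For a single vertex, $\|\psi_v\|_2^2\le CL^d$. It remains to show that an induced cycle $U=\{v_1,\dots,v_\ell\}$ satisfies
\begin{equation}\label{cyc}
\|\psi_U\|_2^2\le C^\ell D^{2d}L^d\de .
\end{equation}

\emph{Step 3: a cycle.} Each $v\in U$ has two inner edges, which lie on the cycle, and two outer edges. Define a matrix $T_v$ as follows. Its entry $T_v((k,k'),(l,l'))$ is $L^{2-2d}$ times the number of pairs of outer labels that form a rectangle both with the inner labels $(k,l)$ and with $(k',l')$. Then
\[
\|\psi_U\|_2^2=\operatorname{tr}(T_{v_1}\cdots T_{v_\ell}).
\]
By \eqref{count}, the row and column sums of $T_v$ are bounded, so $\|T_v\|\le C$. As $\ell\ge2$, it suffices to prove $\|T_v\|_{HS}^2\le CD^{2d}L^d\de$.

The number $L^{4d-4}\|T_v\|^2_{HS}$ counts choices of two inner and two outer pairs such that each inner pair forms a rectangle with each outer pair. We choose one rectangle first, and then the two remaining pairs. If the inner edges are both incoming or both outgoing, Lemma~\ref{l:one}(iii) bounds the count by
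\[
CL^{3d-2}\cdot D^{2d}L^{2d-2}\de=CD^{2d}L^{5d-4}\de .
\]
Otherwise let $x$ be the difference of the inner labels. Lemma~\ref{l:one}(i),(ii) bound the count by
\begin{equation}\label{hs}
CL^d+CL^d\sum_{x\ne0}\big(L^{d-1}h(x)\big)^3\le CL^{5d-4}\de .
\end{equation}
This proves \eqref{cyc}.
\end{proof}

\subsection{Summation over graphs}

\begin{corollary}\label{c:sum}
Let $K\ge1$ and $n\le KL^{2\kappa}$. The sum of $S(G)$ over isomorphism classes of graphs with $n$ vertices is at most $C_K^n$. If $n$ is even, the sum of $S_D(G)$ over the non-melonic classes is at most $C_K^nD^{2d}\de$.
\end{corollary}

\begin{proof}
There are at most $C^n$ connected planar multigraphs with at most $2n$ edges \cite{T}. So at most $C^nn^{2j}$ of our graphs have $\sk G=j$, where $j\le2n$. By Theorem~C(i) they contribute at most $C^nK^{4n}L^{-4\kappa j}$. Summing over $j$ gives the first claim. For the second, the terms with $j>1/\kappa$ contribute at most $C_K^nL^{-4}$. There are at most $C^n$ graphs with $j\le1/\kappa$, and Theorem~C(ii) applies to them.
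\end{proof}

\section{Quasisolutions}\label{s:quasi}
Corollary~\ref{c:sum}, \eqref{JS} and \eqref{tiles} give
\begin{equation}\label{am}
\big|\EE a_s^{(m)}(\tau)\bar a_s^{(m')}(\tau)\big|\le C_K^{m+m'}C^\#(s)\qquad\text{if } m+m'\le KL^{2\kappa}.
\end{equation}
For odd $m+m'$ this expectation is purely imaginary by \eqref{J}. So $\EE|A_s^M|^2$ is even in $\eps$. For even $k$ put
\[
n^{(k)}_{s,L}(\tau)=\sum_{m+m'=k}\EE a_s^{(m)}(\tau)\bar a_s^{(m')}(\tau).
\]

\subsection{Limits of the coefficients}
Let $\gF$ be a melonic diagram with $k$ vertices. An insertion into an edge labelled $\sigma$ creates the labels $\sigma+x$, $\sigma+y$, $\sigma+x+y$ and the factor $\theta(x,y)^2$. So the labellings are parametrised by the pairs $z_j=(x_j,y_j)$ of the $k/2$ insertions, and
\[
J_s(\gF)=\pm\int F\,d\mu_L^{\otimes k/2}.
\]
Define $J^\infty_s(\gF)$, $s\in\R^d$, by replacing $\mu_L$ with $\mu$. Let $n^{(k)}_s(\tau)$ be the sum of these quantities over the melonic diagrams with $k$ vertices, taken at $\tau'=\tau$. Let $n_s^{(0)}=n^{(0)}_{s,L}$.

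\begin{proposition}\label{p:coef}
Uniformly in $\tau\ge0$, we have $|n^{(k)}_s|\le C^kC^\#(s)$ for all even $k$, and
\begin{gather*}
|n^{(2)}_{s,L}-n_s^{(2)}|\le C^\#(s)L^{2-d},\\
|n^{(k)}_{s,L}-n_s^{(k)}|\le C_K^kC^\#(s)\de\quad\text{if }k\le KL^{2\kappa}.
\end{gather*}
\end{proposition}

\begin{proof}
Each of $\mu_L$, $\mu$ and Lebesgue measure gives mass at most $C$ to any unit cube in $\R^{2d}$. Suppose all labels are confined to the tiles of $\mathbf Q$. Once the earlier insertions are fixed, $z_j$ is confined to a unit cube. So any product of $k/2$ of these measures gives this set mass at most $C^k$.

By \eqref{F} and \eqref{tiles} we get $|J_s^\infty(\gF)|\le C^kC^\#(s)$. Next replace $\mu_L$ by $\mu$ in one variable at a time, and apply Theorem~B in that variable. The same argument gives
\[
|J_s(\gF)-J_s^\infty(\gF)|\le C^kC^\#(s)L^{2-d}.
\]
Melonic graphs are planar, so there are at most $C^k$ melonic diagrams. The other diagrams contribute at most $C_K^kC^\#(s)\de$, by Corollary~\ref{c:sum}, \eqref{JS} and \eqref{tiles}. For $k=2$ they have loops and contribute at most $C^\#(s)L^{1-d}$.
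\end{proof}

\subsection{The limiting system}

\begin{proposition}\label{p:dia}
For small $\eps$ system \eqref{dia} has a unique solution, and $n_s=\sum_k\eps^kn_s^{(k)}$.
\end{proposition}

\begin{proof}
Let $\sC_s(\tau,\tau')$ be the sum of $\eps^kJ_s^\infty(\gF)$ over all melonic diagrams, including the term \eqref{wick} with $k=0$. With the root edge cut, these diagrams will be called $\sC$-lines.

A melonic line is in a unique way a chain of \emph{beads}. A bead consists of two vertices joined by three melonic lines. In a diagram every vertex has one half-edge leading to its parent, and following parents leads to a root. So at least one of the two outer half-edges of a bead leads to a parent. We say that the bead \emph{points} in that direction. Adjacent beads cannot point at each other.

It follows that a $\sC$-line consists of some beads pointing only left, then a Wick edge or a bead pointing both ways, and then some beads pointing only right. Call a chain of beads that all point only one way an $\sR$-line. Let $\sR_s(\tau,\tau')$ be the sum over $\sR$-lines, where the last edge carries the kernel $e^{-\ga_s(l-\tau')}\mathbf 1_{l\ge\tau'}$. Both series converge absolutely for small $\eps$, by the proof of Proposition~\ref{p:coef}.

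In a bead pointing both ways, the inner lines are three $\sC$-lines. They can be attached in two ways, and the vertices give the factor $i\cdot(-i)$. The sum of these beads is $\Pi$.

In a bead pointing one way, the inner lines are one $\sR$-line and two $\sC$-lines. If the $\sR$-line starts at the third child of the vertex nearer to the root, there are two attachments, each with the factor $i\cdot(-i)$. If it starts at the first or second child, there are four attachments in all, each with the factor $-1$. The sum of these beads is $\Sigma$.

Every assembly of this kind is a melonic diagram. Summing over the chains gives \eqref{dia}.

For uniqueness, note that the set where two of $s_1,s_2,s_3$ lie in given unit cubes has bounded $\mu$-measure, and that $\max_{j\le3}|s_j|\ge|s|/3$. Hence the integrals in \eqref{dia} are bounded trilinear maps. Here $\sR,\Sigma$ carry the supremum norm, and $\sC,\Pi$ the supremum norm with weight $\br s^{d+1}$. Gronwall's inequality finishes the proof.
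\end{proof}

\section{Exact solutions}\label{s:exact}
Here we prove Theorem~A(i). Put
\[
M=\lceil(200+d/r_*)L^\kappa\rceil,\qquad A=A^M,\qquad\omega=\eps^{M/20}.
\]
All graphs below have at most $2M(2M+1)\le KL^{2\kappa}$ vertices, with a fixed $K$. Given constants $C$ and $q$, we can choose $\eps_0$ so that for all $L\ge2$
\begin{equation}\label{om}
(C\eps)^M\le\omega^{18},\qquad CL^q\omega\le\eps^6e^{-L^\kappa}.
\end{equation}
In particular $\omega^{-1}\ge\exp(L^\kappa)$.

Since $\sum|u_s|\le CL^{d/2}\|u\|$, Young's inequality gives
\begin{equation}\label{alg}
\|Y(u,v,w)\|\le CL\|u\|\,\|v\|\,\|w\|.
\end{equation}
The process $a^{(m)}$ is a Gaussian polynomial of degree $2m+1$. By \eqref{am} and hypercontractivity, $(\EE\|a^{(m)}\|^4)^{1/4}\le C^{m+1}L^{d/2}$ for $m\le M$. The process $A$ solves \eqref{eff} up to the error
\[
\mathcal E=i\sum_{m_j\le M,\ m_1+m_2+m_3\ge M}\eps^{1+m_1+m_2+m_3}\,Y\big(a^{(m_1)},a^{(m_2)},a^{(m_3)}\big).
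\]
So at every time
\begin{equation}\label{AE}
\EE\|A\|^4\le CL^{2d},\qquad\EE\|\mathcal E\|\le CL^{1+3d/2}(C\eps)^M\le\omega^{10}.
\end{equation}

\subsection{The linearised operator}
Let $\mathcal Lv=2Y(v,A,A)+Y(A,A,v)$. Let $\Lambda(\tau)$ be the norm of the real-linear operator $\eps\ga^{-1/2}\mathcal L\ga^{-1/2}$ in $\mathcal H$.

\begin{lemma}\label{l:lin}
$\mathbb P(\Lambda(\tau)>1)\le\omega^{20}$ for every $\tau\ge0$.
\end{lemma}

\begin{proof}
Fix $m,m'\le M$. Take one of the maps $v\mapsto Y(v,a^{(m)},a^{(m')})$ and $v\mapsto Y(a^{(m)},a^{(m')},\bar v)$, and multiply it by $\ga^{-1/2}$ on both sides. Call the resulting linear operator $X$. Then $\|X\|^{2M}\le\operatorname{tr}(XX^*)^M$.

We expand the expectation of this trace as in Section~\ref{s:feyn}. A diagram now consists of a cycle of $2M$ vertices, two trees attached to each of them, and a pairing of the leaves. Its graph has $n=2M(m+m'+1)$ vertices. As before, at most $C^n$ diagrams have the same graph.

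Let $\sigma_j\in\Z^d_L$ be the labels on the cycle. The only new factor is
\[
\prod_{j=0}^{2M-1}\ga_{\sigma_j}^{-1}\big(\br{\sigma_j}/\br{\sigma_{j+1}}\big)^{\pm d}.
\]
Each $\sigma_{j+1}$ differs from $\pm\sigma_j$ by a signed sum of the labels of the leaves attached between them. Also $\ga_\sigma^{-1}\le C\br\sigma^{-(d+1)/(2M)}$, because $4Mr_*\ge d+1$. Since $\br{s+s'}\le\br s\br{s'}$, the new factor is at most
\[
C^n\br{\sigma_0}^{-d-1}\prod_{e\text{ Wick}}\br{s_e}^{4d+2}.
\]
Fix $\sigma_0$. The tiles of the Wick edges again leave at most $C^n$ possibilities for the other tiles. Applying Corollary~\ref{c:sum} and then summing over $\sigma_0$, we get $\EE\|X\|^{2M}\le C^nL^d$. By Minkowski's inequality,
\[
(\EE\Lambda^{2M})^{1/(2M)}\le3L^{d/(2M)}\sum_{m,m'}(C\eps)^{m+m'+1}\le C'\eps .
\]
The lemma follows from Markov's inequality and \eqref{om}.
\end{proof}

\subsection{Proof of Theorem A(i)}
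Let $v=a-A$. At times when $\Lambda\le1$ we have $\eps|\br{\mathcal Lv,v}_{\mathcal H}|\le\|\ga^{1/2}v\|^2$, so the linear term is absorbed by the damping. With \eqref{alg} this gives
\[
\frac d{d\tau}\|v\|\le CL\big(\|A\|^2\mathbf 1_{\Lambda>1}+\|A\|\,\|v\|+\|v\|^2\big)\|v\|+\|\mathcal E\|.
\]
By \eqref{om}, \eqref{AE}, Lemma~\ref{l:lin} and Markov's inequality, outside an event of probability $3\omega^2$ we have
\[
\int_0^{1/\omega}\!\|\mathcal E\|\le\omega^7,\qquad
\int_0^{1/\omega}\!L\|A\|^2\mathbf 1_{\Lambda>1}\le\omega^6,\qquad
\int_0^{1/\omega}\!L\|A\|\le\omega^{-4}.
\]
As long as $\|v\|\le\omega^6$ and $\tau\le1/\omega$, Gronwall's inequality then gives $\|v\|\le2\omega^7$. By continuity the solution exists on $[0,1/\omega]$, and $\|v\|\le\omega^6$ there.

The sum $\sum_sY_s(a,a,a)\bar a_s$ is real. So It\^o's formula gives $\EE(\sum|a_s(\tau)|^2)^2\le CL^{2d}$ for all $\tau$. We use this bound and the Cauchy--Schwarz inequality on the exceptional event, and obtain
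\[
\big|N_{s,L}-\EE|A_s|^2\big|\le CL^d\omega\qquad\text{for }\tau\le1/\omega .
\]
The terms of order above $M$ in $\EE|A_s|^2$ and in $n_s$ are $O((C\eps)^M)$, by \eqref{am} and Proposition~\ref{p:coef}. Therefore, for $\tau\le\exp(L^\kappa)$,
\begin{equation}\label{exp}
N_{s,L}-n_s=\sum_{2\le k\le M,\ k\text{ even}}\eps^k\big(n^{(k)}_{s,L}-n^{(k)}_s\big)+O\big(\eps^6e^{-L^\kappa}\big).
\end{equation}
Proposition~\ref{p:coef} now gives \eqref{main}. \qed

\section{Optimality and the kinetic equation}

\subsection{Proof of Theorem A(ii)}
Put $E^{(k)}_L=n^{(k)}_{0,L}(\tau)-n_0^{(k)}(\tau)$.

\begin{lemma}\label{l:2}
For some $b$ and $\tau\le1$ we have $\lim L^{d-2}E_L^{(2)}\ne0$.
\end{lemma}

\begin{proof}
Let $b\in C_0^\infty(\R^d\setminus0)$. Then $n^{(2)}_{0,L}=\EE|a_0^{(1)}|^2=\mu_L(\Phi_\tau)$. As $\tau\to0$, the function $\tau^{-5}\Phi_\tau$ tends in $C_0^\infty$ to a positive multiple of $b(x)^2b(y)^2b(x+y)^2$. If the lemma fails, $\mu'$ vanishes on all such products.

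Take linearly independent $x_0,y_0$. Put $b=\sum t_jb_j$, where $b_1,b_2,b_3$ are supported close to $x_0$, $y_0$, $x_0+y_0$. The distribution $\mu'$ is symmetric in $x,y$. So the coefficient of $t_1^2t_2^2t_3^2$ shows that $\mu'$ vanishes on $b_1(x)^2b_2(y)^2b_3(x+y)^2$.

Take $b_3=1$ near $x_0+y_0$. Every real test function is a difference of squares of test functions, and products $f_1(x)f_2(y)$ span a dense subspace. So $\mu'=0$ near $(x_0,y_0)$. As $\mu'$ is supported in $\{x\perp y\}$, it vanishes on $\{x\ne0,y\ne0\}$. This contradicts Theorem~B.
\end{proof}

\begin{lemma}\label{l:4}
For some $b$ and $\tau\le1$ we have $\limsup\de^{-1}|E_L^{(4)}|>0$.
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be the first two basis vectors. Take smooth bumps $b_1,\dots,b_5$ centred at
\[
4e_1,\qquad e_2,\qquad e_2+4e_1,\qquad 2e_2,\qquad 3e_2 .
\]
Each equals $1$ within distance $\eta$ of its centre and vanishes beyond distance $2\eta$. For $b^2=\sum t_jb_j^2$, the quantity $E^{(4)}_L$ is a form of degree five in $t$. Its coefficient at $t_1\cdots t_5$ is an alternating sum of its values on $\{0,1\}^5$. So it suffices to show that this coefficient is at most $-c\de$ for large $L$.

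The coefficient is a sum over diagrams with four vertices and bijections between their five Wick edges and the bumps. Diagrams with a loop contribute $O(L^{1-d})$, and we discard them.

\emph{Step 1: only rings contribute.} Suppose that a diagram contributes to $n^{(4)}_{0,L}$ or to $n_0^{(4)}$ for arbitrarily small $\eta$. By compactness it has labels $s_e$ such that the root label is $0$ and the Wick labels are the five centres. At each vertex these satisfy $s_1+s_2=s_3+s_4$ and $(s_1-s_3)\cdot(s_2-s_3)=0$.

Let $\Omega=\{je_2,\ je_2+4e_1:0\le j\le3\}$, and suppose $s_1,s_2,s_3\in\Omega$. The first coordinate contributes $0$ or $16$ to the scalar product, and the second contributes at least $-2$. So both contributions vanish. Hence $s_4\in\Omega$, and $s_1,s_2$ have the same second coordinates as $s_3,s_4$, up to order. By induction from the leaves, this holds at every vertex.

The edges whose label has second coordinate $j$ thus form a non-empty union of directed cycles. There are eight edges and no loops, so each class is a pair of opposite edges. The graph is therefore a ring, and in particular it is not melonic.

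The labellings that contribute have the form $(0,x)$, $(y_j,y_j+x)$, $j=1,2,3$, with $x$ near $4e_1$, $y_j$ near $je_2$ and $y_j\perp x$. The Wick edges carry $x,y_1,y_1+x,y_2,y_3$. The tree edges carry $y_2+x$ and $y_3+x$.

\emph{Step 2: the sign.} The two trees are chains with $m$ and $4-m$ nodes, where $m=1,2,3$. For each $m$ there are $2^5$ terms. They correspond to the order of the first two children at each node and to the order of the pairs $j=2,3$ along the ring. The directions of the edges show that, apart from its top node, each tree has only nodes of the opposite conjugation. So the signs for $m=1,2,3$ are $-,+,-$.

As $\tau\to0$, we may replace the tree kernels by $1$ and \eqref{wick} by $2b^2\min(l,l')$, uniformly in the labels. Put $(If)(l)=\int_0^ltf(t)\,dt$. The signed sum of the time integrals is asymptotic to a positive multiple of
\[
\int_0^\tau\!\!\int_0^\tau\min(l,l')\,\big[(I\otimes I-I^2\otimes1-1\otimes I^2)\min{}^2\big](l,l')\,dl\,dl' .
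\]
We have $\min(l,l')^2=\int_0^\infty2t\,\mathbf 1_{l>t}\mathbf 1_{l'>t}\,dt$. For $l>t$ we have $I\mathbf 1_{>t}=(l^2-t^2)/2$ and $I^2\mathbf 1_{>t}=(l^2-t^2)^2/8$. So the square bracket equals
\[
-\tfrac18\min(l,l')^2\,(l^2-l'^2)^2 .
\]
Fix a small $\tau$. Then the coefficient is at most $-cL^{4-4d}\mathcal N+O(L^{1-d})$. Here $\mathcal N$ counts the $(x,y_1,y_2,y_3)$ as above for which all five bumps equal $1$.

\emph{Step 3: the count.} Let $p$ be a primitive vector in a narrow cone around $e_1$, with $|p|\le c_\eta L$. At least $cL/|p|$ multiples $x$ of $p/L$ lie within $\eta/4$ of $4e_1$. The lattice $\Z^d\cap p^\perp$ has covolume $|p|$. It contains the vectors $p_ie_1-p_1e_i$, so its covering radius is $O(|p|)$. For small $c_\eta$ there are therefore at least $cL^{d-1}/|p|$ choices for each $y_j$ within $\eta/2$ of $je_2$. Primitive vectors have positive density in the cone, so \eqref{delta} gives
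\[
L^{4-4d}\mathcal N\ge cL^{2-d}\sum_p|p|^{-4}\ge c\de.\qedhere
\]
\end{proof}

The constants in Proposition~\ref{p:coef} depend on finitely many seminorms of $b$. So $b\mapsto(L^{d-2}E^{(2)}_L)_L$ and $b\mapsto(\de^{-1}E^{(4)}_L)_L$ are continuous polynomial maps into the space of bounded functions of $L$, taken modulo those that tend to zero. By the two lemmas, for suitable $\tau$ these maps are not identically zero. Hence they are non-zero on an open dense set. By \eqref{exp},
\[
N_{0,L}-n_0=\eps^2E_L^{(2)}+\eps^4E_L^{(4)}+O(\eps^6\de).
\]
For $d=3$ and small $\eps$ the first term dominates. For $d\ge4$ it is $o(\de)$, and the second term gives the lower bound. \qed

\subsection{Proof of Corollary \ref{c:wke}}
For $r>d$ the integral in \eqref{wke} is a bounded cubic map in the norm $\sup\br s^r|\zz_s|$, uniformly in $\tau$ \cite[Section~5.1]{DKMV}. By the contraction principle, $\zz=\sum\eps^k\zz^{(k)}$, with $k$ even, converges in this norm for $\eps\le\eps_r$, uniformly in $\tau$. Clearly $\zz^{(0)}=n^{(0)}$. Denote the coefficients in \eqref{dia} by superscripts in the same way. Then
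\[
\dot n_s^{(2)}+2\ga_sn_s^{(2)}=2\int_0^\tau\big(\Pi_s^{(2)}\sR_s^{(0)}+\Sigma_s^{(2)}\sC_s^{(0)}\big)(\tau,l)\,dl .
\]
For $l\le\tau$ we have $\sC_s^{(0)}(\tau,l)=n_s^{(0)}(\tau)\sinh(\ga_sl)/\sinh(\ga_s\tau)$. So this is the equation for $\zz^{(2)}$, and $|n_s-\zz_s|\le C_r\br s^{-r}\eps^4$. The upper bound for $N_{s,L}$ now follows from Theorem~A. The bound for quasisolutions follows from \eqref{am}, evenness in $\eps$ and Proposition~\ref{p:coef}. Assertion (b) follows from \eqref{exp} and Lemma~\ref{l:2}.

For (a), let $f=2b^2$ be positive exactly in the open unit ball, and let $2<|s|^2<3$. Recall that $|s_1|^2+|s_2|^2=|s_3|^2+|s|^2$. So the terms of order $0$ and $2$ vanish at $s$, and $|s_2|<1$ forces $|s_1|>1$. Put
\[
W(\sigma)=\int f(\sigma+x)f(\sigma+y)f(\sigma+x+y)\,d\mu,\qquad W_*=\int W_1f_2f_3\,d\mu .
\]
Since $s$ is a sum of three orthogonal vectors of length less than $1$, we have $W_*>0$. For $|\sigma|>1$, $l'\le l$ and $l\to0$, equations \eqref{wke} and \eqref{dia} give
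\[
\zz^{(2)}_\sigma(l)\sim W(\sigma)\frac{l^5}5,\qquad
\sC^{(2)}_\sigma(l,l')\sim W(\sigma)\Big(\frac{l'^5}5+\frac{(l-l')l'^4}2\Big).
\]
Here we used $\mathcal Z^4(l)\sim l/4$. One more iteration gives, as $\tau\to0$,
\begin{align*}
\zz_s^{(4)}(\tau)&\sim2W_*\int_0^\tau\frac{l^8}5\,dl=\frac{28}{630}W_*\tau^9,\\
n_s^{(4)}(\tau)&\sim8W_*\int_0^\tau\!dl\int_0^l\!dl'\;l'^2\Big(\frac{l'^5}5+\frac{(l-l')l'^4}2\Big)=\frac{19}{630}W_*\tau^9 .
\end{align*}
So the two coefficients differ for small $\tau>0$. \qed

\appendix

\section{Proof of Lemma \ref{l:gen}}\label{a:gen}
Let $e_0$ be the edge with given labels.

\subsection{Removal of triple edges}
Suppose that two vertices are joined by three edges other than $e_0$. The labels of their two remaining half-edges differ by a known vector. Delete the two vertices and join the loose ends into one edge with a shift. If $e_0$ is part of the new edge, the new edge takes its role. By \eqref{count}, each labelling of the new graph extends in at most $CL^{2d-2}$ ways. Reinserting the triple edge does not increase $\sk$. So we may assume that $H-e_0$ has no triple edges. If no vertices remain, there is nothing to prove.

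\subsection{The counting procedure}
We reveal the labels step by step and delete the edges whose labels are known, starting with $e_0$. The labels of a bridge of the remaining graph are determined: add the relations $k_1+k_2=k_3+k_4$ over one side of it. So bridges are always deleted at once. What remains consists of isolated vertices and \emph{blocks}, that is, connected bridgeless subgraphs with at least one edge.

Every block has a vertex of degree $2$ or $3$. Call a block \emph{good} if it has a vertex of degree $2$. In one \emph{step} we take a block $B$ and a vertex $u$ of minimal degree $j$ in it, and reveal the labels at $u$. The blocks that arise are the \emph{children} of $B$.

The graph $B-u$ is connected or empty, because each of its components sends at least two edges to $u$. So the step lowers the cycle rank by $j-1$. It has at most $CL^{2d-2}$ outcomes if $j=3$, and at most $CL^{d-1}/P$ outcomes if $j=2$. The cycle rank of $H-e_0$ is $m$. Hence there are at most $C^mL^{(d-1)m}P^{-g}$ labellings, where $g$ is the number of good blocks met. It remains to choose the vertices $u$ so that $\sk H\le84g$.

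\subsection{The structure of a step}
Suppose that $B-u$ is not empty. Contract the children of $B$ in $B-u$. We get a tree whose nodes are children or single vertices. If we also count the $j$ edges from $u$, every node has degree at least $2$, and the excesses over $2$ sum to $j-2$. So all nodes have degree $2$, except that for $j=3$ one node, the \emph{centre}, has degree $3$.

Thus a child loses at most three half-edges in the step. Likewise, each of the initial blocks loses two. At most $3g$ vertices therefore ever have degree $2$ in a block.

Call a step \emph{charged} if $B$ or one of its children is good. There are at most $2g$ charged steps. Let $V_3$ be the total number of vertices of degree $3$ in the current blocks. A step lowers $V_3$ by at most $2$, plus $3$ for each good child. So the charged steps lower it by at most $7g$ in total.

In an uncharged step $j=3$, and only the centre can be a single vertex. Each half-edge lost by a child turns a different vertex of degree $4$ into one of degree $3$. If the centre is a child, $V_3$ grows by at least $2$. If the centre is a vertex $v$ and there are $t$ children, $V_3$ grows by $2t-2$. Here $t\ge1$, since there are no triple edges.

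If $t=1$, we call the step a \emph{rung}. Then $u$ and $v$ have degree $3$ and are joined by a double edge. Their third edges lead to distinct vertices $u',v'$, which have degree $4$ in $B$.

At the end $V_3=0$. So there are at most $7g/2$ uncharged steps other than rungs, and at most $6g$ steps are not rungs. The last step is not a rung, so
\begin{equation}\label{g1}
g\ge1\quad\text{if $H$ has a vertex and $H-e_0$ has no triple edges.}
\end{equation}

\subsection{Ladders}
We perform a rung only if every vertex of degree $3$ in $B$ would give a rung. If the step on its child is again a rung, we perform it at $u'$.

The vertex $w$ joined to $u'$ by a double edge is then $v'$. Otherwise $w$ had degree $3$ already in $B$, so it had a double edge to a vertex of degree $3$ in $B$. That vertex is not $u'$, which is impossible as $w$ has degree $3$.

A maximal sequence of consecutive rungs therefore forms a ladder with doubled crossbars. It is planar, and at most four other edges meet it. Each such sequence is followed by a step that is not a rung, so there are at most $6g$ ladders. At most $2\cdot6g+3g$ vertices lie outside the ladders. Delete all edges at these vertices and all edges at the ends of the ladders. We have deleted at most $60g+24g$ edges, and the rest is planar. \qed

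\section{Proof of Theorem B}\label{a:quad}
All bounds below involve finitely many Schwartz seminorms of $\Phi$. By Sobolev's inequality these are controlled by the norm in the theorem. Let $\Psi(x,\xi)=\int\Phi(x,y)e^{-2\pi iy\cdot\xi}dy$. We detect the condition $k\cdot l=0$ by $\int_0^1e^{2\pi itk\cdot l}dt$ and apply Poisson's formula in $l$. This gives
\begin{multline}\label{poi}
L^{2d-2}\mu_L(\Phi)=\Phi(0,0)-\sum_{k\ne0}\Phi(k/L,0)\\
+L^d\int_0^1\sum_{k\ne0}\sum_{w\in\Z^d}\Psi\big(k/L,L(w-tk)\big)\,dt .
\end{multline}

\emph{Terms with $w$ not parallel to $k$.} The $d$ vectors $(k_j/L,\,L(w_j-tk_j))$ span $\R^2$ and lie in a unimodular lattice $\mathfrak l_{L,t}$. For any unimodular lattice $\mathfrak l$, let $\Theta(\mathfrak l)$ be the sum of $\Psi$ over the $d$-tuples of its vectors that span $\R^2$. If a disc of radius $\varrho$ centred at $0$ contains two independent vectors of $\mathfrak l$, it contains $O(\varrho^2)$ of its vectors. Also $|x||\xi|\ge1$ for each spanning tuple $(x,\xi)$. So $\Theta$ is continuous and
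\begin{equation}\label{Theta}
|\Theta|\le C\sup_{|x||\xi|\ge1}\br{(x,\xi)}^{2d+1}|\Psi(x,\xi)| .
\end{equation}
The curve $t\mapsto\mathfrak l_{L,t}$ is a closed horocycle of length $L^2$. Long closed horocycles equidistribute in the space of unimodular lattices \cite{S}. So $\int_0^1\Theta(\mathfrak l_{L,t})\,dt$ tends to the mean value $\bar\Theta$ with respect to Haar measure.

\emph{Terms with $w$ parallel to $k$.} Here $w=jk/\gcd(k)$ with $j\in\Z$. Summing over $j$ and integrating over $t$ gives $\gcd(k)L^{-2}\phi(k/L)$, where
\[
\phi(x)=\int_\R\Psi(x,tx)\,dt=|x|^{-1}\int_{x^\perp}\Phi(x,y)\,dy .
\]
Let $\varphi$ be Euler's function. We have $\gcd(k)=\sum_{m\mid k}\varphi(m)$ and $\sum\varphi(m)m^{-d}=\zeta(d-1)/\zeta(d)$. So these terms contribute to $\mu_L(\Phi)$ the quantity
\[
\mu(\Phi)+L^{-d}\sum_{m\ge1}\varphi(m)E(m/L),\qquad E(t)=\sum_{k\ne0}\phi(tk)-t^{-d}\!\int\phi .
\]

The function $\phi$ satisfies $|\partial^\alpha\phi|\le C_\alpha|x|^{-1-|\alpha|}\br x^{-2d}$. So $E(t)=O(t^{-d})$ for $t\ge1$. For $t\le1$, multiply $\phi$ by a smooth function of $x/t$ that vanishes for $|x|\le t/2$ and equals $1$ for $|x|\ge t$. The sum is unchanged, and the integral changes by $O(t^{d-1})$. Poisson's formula with $d+1$ integrations by parts then gives $E(t)=O(1/t)$.

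These bounds prove the estimate in the theorem. Since $\sum_{m\le X}\varphi(m)\sim3X^2/\pi^2$, they also show that
\begin{equation}\label{mu'}
\mu'(\Phi)=-\int\Phi(x,0)\,dx+\frac6{\pi^2}\int_0^\infty tE(t)\,dt+\bar\Theta .
\end{equation}

\emph{Non-vanishing.} Write $x=(x_1,x')$. Take a non-zero $f\ge0$ in $C_0^\infty(1,2)$, and a smooth $\chi\ge0$ supported in the unit ball of $\R^{d-1}$ with $\chi(0)=1$. Let $E_0$ be the function $E$ built from $\phi_0(x)=f(x_1)\chi(x'/\eta)$.

For $t\le\eta$, Poisson's formula in each factor gives $E_0(t)=O(1/t)$, uniformly in $\eta\le1$. For $t>\eta$ we have $E_0(t)\ge f(t)-C\eta^{d-1}t^{-d}$. Hence
\[
\int_0^\infty tE_0(t)\,dt\ge\int tf(t)\,dt-C\eta>0
\]
for small $\eta$. Fix such an $\eta$ and take $\Phi=|x|\phi_0(x)f(|y|/K)$. Then $\phi=cK^{d-1}\phi_0$ with $c>0$. The first term in \eqref{mu'} vanishes. The last term tends to zero as $K\to\infty$, by \eqref{Theta}. So $\mu'(\Phi)>0$ for large $K$. \qed

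\section{Case $d=3$}\label{a:3}
Here we prove Theorem~\ref{t:3}.

\begin{lemma}\label{l:3}
Let $d=3$, let $G$ be prime with $n\ge3$ vertices, and fix $D$. If $n$ is odd, then $S_D(G)=o(L^{-1/2})$. If $n$ is even and $G$ is not a ring, then $S_D(G)=o(L^{-1})$.
\end{lemma}

\begin{proof}
Fix $K$. Consider first the labellings in which all heights exceed $K$. Repeat the proof of Proposition~\ref{p:prime} for them. In \eqref{hs} only $|p(x)|>K$ occurs, and for spheres we use the last bound of Lemma~\ref{l:one}(iii). By \eqref{hsum}, this replaces $\de$ with $(K^{-1}+o(1))\de$. Since $K$ is arbitrary, it remains to treat the labellings with a vertex of height at most $K$.

For large $L$ this vertex is special, and we use the count of Section~\ref{s:split}. Now $LP^{d-1}=L^{4/3}$, so the contribution to $S_D(G)$ is $O(L^{-2\chi/3})$. If some vertex is degenerate, the choice attached to its edge of $\Gamma$ is unique, and the contribution is $O(L^{-2})$. Otherwise the circulation vanishes nowhere, so $\Gamma$ has no bridges and $\chi\ge1$. This settles the case of odd $n$, and also the case $\chi\ge2$.

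Let $\chi=1$. Then $\Gamma$ is a cycle, and each $H_i$ carries two marked points. All $x_w$ equal $\pm x$ for one vector $x\ne0$, which has $O(K^2L)$ possible values. The contribution is thus $O(K^2/L)$. If no $H_i$ has a vertex, then $G$ is a ring. So it suffices to gain a factor $o(1)$ in Lemma~\ref{l:gen} for a component $H_i$ that has a vertex.

If $H_i-e_0$ has no triple edges, the gain comes from \eqref{g1}. Otherwise consider the first triple edge removed in Appendix~\ref{a:gen}. It carries a marked point, since $G$ has no triple edges. No edge of $H_i$ carries both marked points, since then two edges would separate the vertices of $H_i$ from the rest of $G$. So one of its three shifts is non-zero and another is zero.

The sides of its two rectangles are therefore $(u,v)$ and $(u+\xi,v+\xi')$, with a fixed $(\xi,\xi')\ne0$. It follows that $\xi'\cdot u+\xi\cdot v+\xi\cdot\xi'=0$. Thus $(u,v)/L$ lies in an affine hyperplane and in a fixed ball. The $\mu_L$-measure of such a set tends to zero, uniformly in the hyperplane. Indeed, $\mu_L\to\mu$, the measure $\mu$ vanishes on hyperplanes, and the hyperplanes meeting a closed ball form a compact family.
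\end{proof}

Let $G$ be a ring with $n\ge4$ vertices. Consider its labellings with $y_0=0$, divided by $L$ and counted with weight $L^{-2n}\prod\theta$. They define a measure $\lambda_{n,L}$ in the variables $(x,y_1,\dots,y_{n-1})$.

The part with $p(x)=\pm p$ is a Riemann sum over lattices of covolume $|p|$ in $\R p$ and in $p^\perp$. The conditions that consecutive $y_j$ be distinct do not affect its limit. By \eqref{hsum}, the part with $|p(x)|>K$ has mass $O(K^{-1}L^{-1}+L^{-2})$ on bounded sets. Therefore, on compactly supported continuous functions,
\begin{equation}\label{lam}
L\lambda_{n,L}\to\lambda_n=\frac12\sum_{p\in\Z^3\text{ primitive}}|p|^{-n}\;dx|_{\R p}\otimes\big(dy|_{p^\perp}\big)^{\otimes(n-1)} .
\end{equation}

Now let $\gF$ be a diagram of even order. Up to translation, a labelling of its graph is a tuple of labellings of its prime factors, each taken up to translation. So $J_s(\gF)$ is the integral of $\pm F$ against a product measure. By \eqref{F}, the function $F$ stays in a bounded, hence precompact, subset of the Schwartz space as $s$ and $\tau$ vary. Large labels are controlled by Theorem~C(ii) and \eqref{tiles}. There are three cases, and in each the convergence is uniform in $s$ and $\tau$.
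\begin{enumerate}
\item If $\gF$ is melonic, then $L(J_s-J_s^\infty)$ converges by Theorem~B. The limit is the sum of the integrals in which one copy of $\mu$ is replaced by the distribution $\mu'$ from \eqref{mu'}.
\item If one factor is a ring of even order $n\ge4$ and the others are melons, then $LJ_s$ converges. The limit is the integral against $\lambda_n\otimes\mu\otimes\dots\otimes\mu$.
\item In all other cases $LJ_s\to0$, by Lemma~\ref{l:3} and \eqref{mult}.
\end{enumerate}
Let $\mathfrak m_s^{(k)}(\tau)$ be the sum of the limits in (1) and (2) over the diagrams with $k$ vertices. Then $L(n^{(k)}_{s,L}-n_s^{(k)})\to\mathfrak m^{(k)}_s$. Proposition~\ref{p:coef} provides a summable majorant in \eqref{exp}. Theorem~\ref{t:3} follows, with $\mathfrak m=\sum_k\eps^k\mathfrak m^{(k)}$. \qed

\begin{thebibliography}{99}

\bibitem{Mel} S. Dartois, O. Evnin, L. Lionni, V. Rivasseau, G. Valette, {\it Melonic turbulence}, arXiv:1810.01848.

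\bibitem{DH} Y. Deng, Z. Hani, {\it Full derivation of the wave kinetic equation}, Invent. Math. {\bf 233}, 543--724 (2023).

\bibitem{D} A. Dymov, {\it Kinetic approximation for equations of discrete turbulence in the subcritical case}, arXiv:2505.16488.

\bibitem{DK} A. Dymov, S. Kuksin, {\it Formal expansions in stochastic model for wave turbulence 1: kinetic limit}, Comm. Math. Phys. {\bf 382}, 951--1014 (2021).

\bibitem{DKMV} A. Dymov, S. Kuksin, A. Maiocchi, S. Vl\u adu\c t, {\it The large-period limit for equations of discrete turbulence}, Ann. Henri Poincar\'e {\bf 24}, 3685--3739 (2023); arXiv:2104.11967.

\bibitem{G} J. R. Getz, {\it Secondary terms in asymptotics for the number of zeros of quadratic forms over number fields}, J. Lond. Math. Soc. (2) {\bf 98}, 275--305 (2018).

\bibitem{GH} R. Grande, Z. Hani, {\it Rigorous derivation of damped-driven wave turbulence theory}, arXiv:2407.10711.

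\bibitem{Gr} E. Grosswald, {\it Representations of Integers as Sums of Squares}, Springer, 1985.

\bibitem{GS} R. Gurau, G. Schaeffer, {\it Regular colored graphs of positive degree}, Ann. Inst. Henri Poincar\'e D {\bf 3}, 257--320 (2016).

\bibitem{HB} D. R. Heath-Brown, {\it A new form of the circle method, and its application to quadratic forms}, J. Reine Angew. Math. {\bf 481}, 149--206 (1996).

\bibitem{HKM} G. Huang, S. Kuksin, A. Maiocchi, {\it Time-averaging for weakly nonlinear CGL equations with arbitrary potentials}, Fields Inst. Commun. {\bf 75}, 323--349 (2015).

\bibitem{J} V. Jarn\'ik, {\it \"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. {\bf 24}, 500--518 (1926).

\bibitem{Kr} R. H. Kraichnan, {\it The structure of isotropic turbulence at very high Reynolds numbers}, J. Fluid Mech. {\bf 5}, 497--543 (1959).

\bibitem{KM} S. Kuksin, A. Maiocchi, {\it Resonant averaging for small solutions of stochastic NLS equations}, arXiv:1311.6793.

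\bibitem{LEC} A. Lempel, S. Even, I. Cederbaum, {\it An algorithm for planarity testing of graphs}, in: Theory of Graphs (Rome, 1966), Gordon and Breach, 1967, 215--232.

\bibitem{MS} J. A. Mingo, R. Speicher, {\it Sharp bounds for sums associated to graphs of matrices}, J. Funct. Anal. {\bf 262}, 2272--2288 (2012).

\bibitem{S} P. Sarnak, {\it Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. {\bf 34}, 719--739 (1981).

\bibitem{T} W. T. Tutte, {\it A census of planar maps}, Canad. J. Math. {\bf 15}, 249--271 (1963).

\bibitem{V} S. Vl\u adu\c t, {\it An algebraic geometry question and wave turbulence}, arXiv:2409.12316.

\bibitem{ZL} V. Zakharov, V. L'vov, {\it Statistical description of nonlinear wave fields}, Radiophys. Quantum Electron. {\bf 18}, 1084--1097 (1975).

\end{thebibliography}
\end{document}
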